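\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mb}{\overline m}

\title{The instability of anti-de Sitter space-time below a mass gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 3-dimensional Einstein gravity, in 5-dimensional Einstein-Gauss-Bonnet gravity and more generally in odd-dimensional Lovelock gravity, a mass gap separates anti-de Sitter (AdS) space-time from black holes. We determine how fast the turbulent instability of a spherically symmetric massless scalar field can then proceed. We prove that smooth initial data of any mass remain smooth for all boundary times. Below the gap, Sobolev norms grow, and the radius of analyticity shrinks, at most exponentially. This excludes the finite-time naked singularities suggested by simulations in Einstein-Gauss-Bonnet gravity. Conversely, for generic concentrated analytic data, the radius does shrink exponentially on arbitrarily long time intervals. In three dimensions, both rates are proportional to the mass, as observed numerically by Bizo\'n and Ja{\l}mu\.zna.
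\end{abstract}

\noindent{\it Keywords\/}: anti-de Sitter, instability, Lovelock gravity, analyticity strip

\tableofcontents

\section{Introduction}

A perturbation of anti-de Sitter (AdS) space-time cannot disperse, because it is reflected at infinity. Its energy can instead drift to ever smaller scales. In Einstein gravity in four or more dimensions, this cascade is conjectured to produce black holes from arbitrarily small data \cite{Dafermos06,Bizon11}. Moschidis proved this for null dust with an inner mirror and for massless Vlasov matter \cite{Moschidis20,Moschidis23}.

The review \cite{Martinon17} singles out two settings in which the instability must have another outcome, since black holes have a minimum mass. The first is 3-dimensional Einstein gravity. On the basis of simulations, Bizo\'n and Ja{\l}mu\.zna conjectured that small perturbations stay smooth for ever while their analyticity radius decays exponentially, on a time-scale $\varepsilon^{-2}$ for an amplitude $\varepsilon$ \cite{Bizon13,Bizon14}. This is conjecture 2 of \cite{Martinon17}. Its smoothness part was recently proved by Cicortas \cite{Cicortas26} for all masses below the gap, together with weak cosmic censorship for generic data. We know of no earlier rigorous result on the analyticity radius.

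The second setting is 5-dimensional Einstein-Gauss-Bonnet (EGB) gravity \cite{Deppe15}. Here even smoothness was in doubt. Deppe, Kolly, Frey and Kunstatter \cite{Deppe16} reported numerical evidence that a naked singularity forms in finite central time below the gap. Dust and null dust do form naked singularities in such theories \cite{Maeda06,Nozawa06}.

In this paper, we treat both settings, and their Lovelock analogues in every odd dimension, by one method. We show that no singularity forms below the gap, that the cascade is at most exponentially fast, and that an exponential rate is attained. The last statement holds on arbitrarily long but finite time intervals. We do not prove that the analyticity radius of a given solution tends to zero in infinite time. The starting point is that, in these theories, the mass alone bounds the gradient of the radial speed of light.

Section \ref{setup} presents the equations and the three theorems. Section \ref{constraints} studies the constraints. Global regularity is proved in section \ref{global} and the lower bound on the analyticity radius in section \ref{strip}. Section \ref{cascade} is devoted to the upper bound.

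Hereafter, the AdS radius is unity and space-time has dimension $2\nu+1$, with $\nu\geq1$. Overdots and primes on fields denote $\partial_t$ and $\partial_x$.

\section{Scalar collapse with a mass gap}
\label{setup}

\subsection{Field equations in spherical symmetry}

We write
\[
ds^2=\frac{1}{\cos^2x}\left(-Ae^{-2\delta}dt^2+A^{-1}dx^2+\sin^2x\,d\Omega_{2\nu-1}^2\right),\qquad 0\le x<\frac\pi2,
\]
in the boundary time gauge $\delta(t,\pi/2)=0$. The radial speed of light is $c=Ae^{-\delta}$. For a real massless scalar field $\phi$, let $U=(\Phi,\Pi)=(\phi',\dot\phi/c)$ and $\mu=\tan^{2\nu-1}x$. The wave equation reads
\begin{equation}
\dot U=D(cU),\qquad D(\Phi,\Pi)=\left(\Pi',\mu^{-1}(\mu\Phi)'\right).
\label{wave}
\end{equation}

In spherical symmetry, a Lovelock theory is encoded in one polynomial, which defines the generalised Misner-Sharp mass $m$ (see e.g.\ \cite{Maeda11}). We assume that, expanded about the AdS vacuum, it has the form
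\[
P(\eta)=\sum_{i=1}^{\nu}\lambda_i\eta^i,\qquad \lambda_1=1,\quad\lambda_i\ge0,\quad M_0:=\lambda_\nu>0,
\]
and we write $P'=dP/d\eta$. With $\eta\ge0$ and $m(t,0)=0$, the radial constraints are
\begin{equation}
\begin{gathered}
A=1-\eta\sin^2x,\qquad P(\eta)=m\cot^{2\nu}x,\\
m'=\mu A(\Phi^2+\Pi^2),\qquad \delta'=-\frac{\sin x\cos x}{P'(\eta)}(\Phi^2+\Pi^2).
\end{gathered}
\label{cons}
\end{equation}
The total mass is $M=m(t,\pi/2)$, and $M_0$ is the mass gap. For $\nu=1$ this is the system of \cite{Bizon13}, with $M_0=1$. For $\nu=2$ it is the system (2.31)--(2.35) of \cite{Deppe16} with Gauss-Bonnet coupling $\alpha\in(0,1/2)$, after setting $\lambda_2=\alpha/(1-2\alpha)$ and rescaling $\phi$ and $m$ by constants.

Regularity at the origin and the reflective boundary condition are best expressed with
\[
y=\sin^2x,\qquad w=y(1-y),\qquad \Phi=q\sin x\cos^{2\nu-1}x,\qquad \Pi=p\cos^{2\nu}x.
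\]
We call $U$ \emph{smooth} if $q$ and $p$ are smooth functions of $y\in[0,1]$. This includes the Gaussian data of \cite{Bizon13,Deppe16}. With $E=yq^2+(1-y)p^2$ and $h=m/y^\nu$, the equations become
\begin{gather}
\dot q=2[(1-y)\partial_y-\nu](cp),\qquad \dot p=2[y\partial_y+\nu](cq),\label{wavey}\\
m_y=\tfrac12w^{\nu-1}AE,\quad \delta_y=-\frac{(1-y)^{2\nu-1}E}{2P'(\eta)},\quad A=1-y\eta,\quad P(\eta)=(1-y)^\nu h.\label{consy}
\end{gather}

\subsection{Modes and analyticity radius}

For functions of $y$, let $\|\cdot\|$ be the norm of $L^2(d\tau)$, where $d\tau=w^{\nu-1}dy$. We define
\[
f^{[k]}=w^{k/2}\partial_y^kf,\quad u_k=\left(\sqrt y\,q^{[k]},\sqrt{1-y}\,p^{[k]}\right),\quad a_k=\|u_k\|,\quad \|U\|_k=\sum_{i\le k}a_i.
\]
Pairs $U$ carry the inner product $\langle U,V\rangle=2\int_0^{\pi/2}U\cdot V\mu\,dx$, so that $\|U\|=a_0$.

Expand $q$ and $p$ in the orthonormal Jacobi polynomials of $y\,d\tau$ and $(1-y)d\tau$ respectively. Let $U_j\in\mathbb R^2$ be the pair of coefficients of degree $j$. The operator $D$ is skew-symmetric and preserves degrees, so it acts on each $U_j$ separately. Its eigenvalues are $\pm\ii\omega_j$, with $\omega_j=2j+2\nu$. In particular $D^{-1}$ is compact. Derivatives of Jacobi polynomials are again Jacobi polynomials \cite{Szego}, which gives
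\begin{equation}
a_k^2=\sum_{j\ge k}|U_j|^2\prod_{i=0}^{k-1}(j-i)(j+2\nu+i).
\label{jacobi}
\end{equation}
The same formula holds for $\|f^{[k]}\|^2$, with the polynomials of $d\tau$ and with $2\nu-1$ in place of $2\nu$. As in the analyticity strip method \cite{Sulem83,Bizon13}, the radius of analyticity is
\[
\rho=-\limsup_{j\to\infty}j^{-1}\ln|U_j|.
\]

\subsection{Statement of the results}

\begin{theorem}[Global regularity]
\label{thm1}
Smooth initial data of any mass launch a unique smooth solution of \eqref{wave}--\eqref{cons} for all $t\in\mathbb R$. Its mass is conserved and $A>0$ everywhere.
\end{theorem}

The boundary is thus complete, with no genericity assumption. For $M\ge M_0$, the coordinates need not cover the whole space-time: a horizon may lie at $t=\infty$.

\begin{theorem}[The cascade is at most exponential]
\label{thm2}
Let $0<M<M_0$. Then $A\ge1-(M/M_0)^{1/\nu}$ and $c\ge c_\star(M)>0$, where $c_\star\to1$ as $M\to0$, and $c_\star=1-M$ if $\nu=1$. For all $t$ and $k$,
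\[
\|U(t)\|_k\le C_ke^{\kappa_k|t|},\qquad\text{and}\qquad \rho(t)\ge C^{-1}e^{-\kappa|t|}\quad\text{if }\rho(0)>0.
\]
The prefactors depend on the data. The rates depend only on $P$, $M$ and $k$. If $\nu=1$ and $M\le1/2$, then $\kappa/M$ is bounded by an absolute constant and $\kappa_k/M$ by a constant depending on $k$.
\end{theorem}

In particular, the proper time at the origin is comparable to $t$, and the curvature grows at most exponentially.

For the converse, we extend $c$ to an even function on the circle $\theta\in\mathbb R/\pi\mathbb Z$. Reflected radial light rays solve $\dot\theta=c(t,\theta)$. They are outgoing on $(0,\pi/2)$ and ingoing on $(-\pi/2,0)$. The \emph{blueshift} of a ray is $\exp(-\int_0^tc'(s,\theta(s))ds)$, and $F(t)$ denotes its maximum over all rays. Finally, smooth data are \emph{$\sigma$-concentrated} if
\[
\|U\sin x\|+\|D^{-1}U\|<\sigma\|U\|.
\]
This is an open condition. It holds for $\phi=\varepsilon\cos^{2N}x$, $\Pi=0$, with $\sigma=O(N^{-1/2})$ and any $\varepsilon\neq0$.

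\begin{theorem}[An exponential rate is attained]
\label{thm3}
(i) Fix $\rho_0>0$, and let $\mathcal A$ be the Banach space of data with norm $\sup_je^{\rho_0j}|U_j|$. For a residual set of data in $\mathcal A$,
\[
\rho(t)\le\rho_0/F(t)\qquad\text{for all rational }t\ge0.
\]
(ii) Let $0<M<M_0$, $b=-\ln(1-(M/M_0)^{1/\nu})$ and $\kappa_\star=c_\star b/\pi$. For every $T$ there is $\sigma>0$, locally uniform in $M$, such that all $\sigma$-concentrated data of mass $M$ satisfy
\[
F(t)\ge\tfrac12e^{-b}e^{\kappa_\star t},\qquad0\le t\le T.
\]
If $\nu=1$ and $M\le1/2$, this holds with $T=\ln(1/\sigma)/(20M)$ for every $\sigma$ below an absolute constant.
\end{theorem}

Note that $\kappa_\star\sim(M/M_0)^{1/\nu}/\pi$ as $M\to0$. In three dimensions, $\sigma$ can be kept fixed as $\varepsilon\to0$. The theorem then applies to data that are arbitrarily small in $\mathcal A$, and both time-scales $1/\kappa$ and $1/\kappa_\star$ are of order $\varepsilon^{-2}$.

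\section{Structure of the constraints}
\label{constraints}

\subsection{A bound on focusing}

Differentiating $A=1-y\eta$ with the help of \eqref{consy}, we find
\begin{equation}
A_y=\Gamma+A\delta_y,\qquad g:=c_y=e^{-\delta}\Gamma,\qquad \Gamma=\frac1{1-y}\left[\frac{\nu P-\eta P'}{P'}+y\eta\right].
\label{Gamma}
\end{equation}
Here $\Gamma$ is the derivative of $A(y,m)$ at fixed $m$. The energy density has dropped out of $c_y$. Moreover, the top-degree term of $\nu P-\eta P'$ cancels, so the fraction in brackets is bounded for $\eta\ge0$. This is what fails in higher-dimensional Einstein gravity.

\begin{lemma}
\label{lemcons}
For smooth $U$, the constraints have a unique solution, and $h,A,\delta$ are smooth in $y$. With $C=C(P)$,
\[
0\le g\le\Gamma\le C(1+M),\qquad \tfrac12e^{-Ca_0^2}\le A\le1,\qquad M\le a_0^2/2.
\]
If $M<M_0$, the lower bounds on $A$ and $c$ of theorem \ref{thm2} hold. If $\nu=1$, then $g=me^{-\delta}\le M$.
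\end{lemma}

\begin{proof}
The derivative of $\frac12w^{\nu-1}A(y,m)E$ with respect to $m\ge0$ is the expression for $\delta_y$, which is bounded. The equation for $m$ thus has a unique solution. It satisfies $0\le m\le\|E\|_\infty y^\nu$, so that $A(0)=1$. As $\Gamma\ge0$, \eqref{Gamma} gives $A>0$. Hence $y\eta<1$ and $m$ is non-decreasing. We also have
\begin{equation}
h(y)=\frac12\int_0^1s^{\nu-1}f(sy)\,ds,\qquad f=(1-y)^{\nu-1}AE.
\label{average}
\end{equation}
Both $\widehat\eta=\eta/(1-y)^\nu$ and $\Gamma$ are smooth functions of $(y,h)$. So $A\in C^k$ implies $h\in C^k$ and then $A\in C^{k+1}$, which proves smoothness.

For $y\le1/2$, $\Gamma$ is bounded by the remark above. For $y\ge1/2$, we have $\Gamma\le\nu\eta/(1-y)\le\nu2^\nu M$. Wherever $A\le1/2$, we have $\eta\ge1/(2y)$ and $P'\ge\nu\lambda_\nu(2y)^{1-\nu}$. There $(\ln A)_y\ge-Cw^{\nu-1}E$, and integration gives the lower bound on $A$.

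Finally, $M_0(y\eta)^\nu\le y^\nu P\le M$. For $M<M_0$, the function
\begin{equation}
G(x,m)=\frac{\Gamma}{A}\sin2x=\frac{c'}{c}
\label{G}
\end{equation}
is therefore continuous on $[0,\pi/2]\times[0,M]$. It vanishes for $m=0$ and for $x\in\{0,\pi/2\}$. Since $c=1$ at the boundary, we can take $c_\star=\exp(-\int_0^{\pi/2}\max_{m\le M}G\,dx)$. For $\nu=1$, $\Gamma=m$ and $A=1-m\cos^2x$, so $c_\star=1-M$.
\end{proof}

Since $w(sy)\ge sw(y)$, Minkowski's inequality applied to \eqref{average} also gives
\begin{equation}
\|h^{[i]}\|\le\tfrac12\int_0^1s^{(\nu+i)/2-1}ds\;\|f^{[i]}\|\le\|f^{[i]}\|.
\label{hardyh}
\end{equation}

\subsection{Dependence on the data}

\begin{lemma}
\label{lemdiff}
Let $U,\widetilde U$ range over a set bounded in every $\|\cdot\|_k$. Put $I(y)=\int_0^y(\widetilde E-E)d\tau$ and $I_\star(y)=\sup_{[0,y]}|I|$. Then
\[
\|D((\widetilde c-c)\widetilde U)\|^2\lesssim\int_0^1y^{-\nu}I_\star^2\,dy\lesssim\|\widetilde U-U\|^2.
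\]
\end{lemma}

\begin{proof}
We have $(\widetilde m-m)_y=\beta(\widetilde m-m)+\frac12\widetilde AI_y$, where $\beta$ and $\widetilde A_y$ are bounded. Solving and integrating by parts, $|\widetilde m-m|\lesssim I_\star$. Now $(\ln c)_y=\Gamma/A$ is locally Lipschitz in $h$. So $\ell=\ln(\widetilde c/c)$ satisfies $|\ell_y|\lesssim y^{-\nu}I_\star$ and $\ell(1)=0$. By Hardy's inequality, the left-hand side is at most a constant times
\[
\|\ell\|^2+\|\sqrt w\,\ell_y\|^2\lesssim\int_0^1y^\nu\ell_y^2\,dy.
\]
The Cauchy-Schwarz inequality gives $I_\star\lesssim y^{\nu/2}\|\widetilde U-U\|$.
\end{proof}

\section{Global regularity}
\label{global}

In sections \ref{energy}--\ref{high}, $U$ is a smooth solution, for $0\le t<T\le\infty$, either of \eqref{wave} or of its Galerkin truncation to the modes $j\le N$. In both cases $c$ is computed from the constraints. We assume that $a_0\le R$. Unless otherwise stated, constants depend only on $P$, $R$ and the number of derivatives. By lemma \ref{lemcons}, $g$ and $1/A$ are bounded and $m(y)$ is comparable to $\int_0^yE\,d\tau$.

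\subsection{The energy inequality}
\label{energy}

We claim that
\begin{equation}
\dot a_k\le(k+\tfrac12)\|g\|_\infty a_k+R_k,
\label{enineq}
\end{equation}
where
\begin{equation}
R_k=2\sum_{i=1}^k\binom{k+1}{i+1}\|\sqrt w\,g^{[i]}u_{k-i}\|+2(\nu+k)\sum_{i=0}^{k-1}\binom k{i+1}\|g^{[i]}u_{k-1-i}\|.
\label{Rk}
\end{equation}
Indeed, applying $\partial_y^k$ to \eqref{wavey} replaces $\nu$ by $\nu+k$, and $cp,cq$ by their $k$-th derivatives. We expand these by Leibniz's rule in $a_k\dot a_k$. The terms with no derivative on $c$ add up to $2\int c\,\partial_y(w^{\nu+k}\partial_y^kq\,\partial_y^kp)dy$. Together with the top-order terms with one derivative on $c$, they give
\[
(4k+2)\int_0^1gw^{\nu+k}\partial_y^kq\,\partial_y^kp\,dy\le(k+\tfrac12)\|g\|_\infty a_k^2.
\]
The other terms are at most $a_kR_k$. By \eqref{jacobi}, the truncation does not affect this computation.

\subsection{Low derivatives}

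This is the main step. Near the origin, we measure variations of $m$ against
\[
\mb=y^\nu+m.
\]
The first term dominates in the Einstein regime and the second in the Lovelock regime.

\begin{lemma}
\label{lemlow}
For $1\le k\le\nu$, $R_k\lesssim\|U\|_k$. If $\nu=1$, then $R_1\lesssim M\|U\|_1$.
\end{lemma}

\begin{proof}
Let $\vartheta=w\,d/dy$ and $Z=(1+w^ka_k^2/\mb)^{1/2k}$.

\emph{The field.} On the interval $J_y=[y-w/2,y]$, the distances to $0$ and to $1$ vary by at most a factor $2$. Freeze the weights and put $f(s)=w^{\nu/2}(\sqrt y\,q,\sqrt{1-y}\,p)$, with $q,p$ evaluated at $y-ws/2$, $0\le s\le1$. Then
\begin{equation}
\|f^{(i)}\|_{L^2(0,1)}^2\simeq w^i\int_{J_y}|u_i|^2d\tau.
\label{rescale}
\end{equation}
For $i<k$ and any $Z\ge1$, the one-dimensional Sobolev inequality reads $|f^{(i)}(0)|^2\lesssim Z^{2i+1}(\|f\|_{L^2}^2+Z^{-2k}\|f^{(k)}\|_{L^2}^2)$. As $J_y$ lies to the left of $y$, we have $\|f\|_{L^2}^2\lesssim m(y)$. Hence, for $i<k$,
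\begin{equation}
w^{\nu+i}|u_i|^2\lesssim\mb Z^{2i+1},\qquad|\vartheta^i(w^\nu E)|\lesssim\mb Z^{i+1}.
\label{pointwise}
\end{equation}

\emph{The metric.} As functions of $(y,m)$, the quantities $S=A$, $1/A$ and $\Gamma$ satisfy, along the solution,
\begin{equation}
|\mb^{\,l}(w\partial_y)^i\partial_m^lS|\lesssim1.
\label{symbol}
\end{equation}
For $y\ge1/2$, this follows from smoothness on a compact set. For $y\le1/2$, let $z=P(\eta)=m(1-y)^\nu/y^\nu$. Then $w\partial_yz=-\nu z$ and $\mb\,\partial_mz\le1+z$. Moreover, $(1+z)\partial_z=[(1+P)/P']\partial_\eta$ does not raise the degree of a rational function of $\eta$. So \eqref{symbol} holds for the bounded fraction in \eqref{Gamma}. It also holds for $y\eta$, because $y(1+\eta)\le2$. This covers the three cases.

Since $\vartheta m=\frac12Aw^\nu E$, the chain rule, \eqref{pointwise} and \eqref{symbol} give by induction $|\vartheta^im|\lesssim\mb Z^i$ and $|\vartheta^iS|\lesssim Z^i$ for $i\le k$. As $g=c\Gamma/A$ and $\vartheta\ln c=w\Gamma/A$, it follows that $|g^{[i]}|\lesssim w^{-i/2}Z^i$. Both sums in \eqref{Rk} are thus controlled by $\sum_{i=1}^k\|w^{(1-i)/2}Z^iu_{k-i}\|$, and
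\begin{equation}
R_k^2\lesssim\sum_{i=1}^k\left[\int w^{1-i}|u_{k-i}|^2d\tau+a_k^{2i/k}\int w\,\mb^{-i/k}|u_{k-i}|^2d\tau\right].
\label{twoint}
\end{equation}

\emph{The two integrals.} The first is $\lesssim\|U\|_{k-1}^2$, by $i-1$ applications of Hardy's inequality at each endpoint. This is allowed because the powers of $y$ and $1-y$ involved are at least $\nu+k-2i\ge0$.

For the second, put $l=k-i$. Interpolating in \eqref{rescale}, we get
\[
\int_{J_y}w^{l/k}|u_l|^2d\tau\lesssim\Big(\int_{J_y}|u_0|^2d\tau\Big)^{i/k}\Big(\int_{J_y}\big(w^{1-k}|u_0|^2+|u_k|^2\big)d\tau\Big)^{l/k}.
\]
We tile $(0,y]$ with consecutive intervals of this type. H\"older's inequality and the bound on the first integral give
\[
\int_0^yw^{l/k}|u_l|^2d\tau\lesssim m(y)^{i/k}\|U\|_k^{2l/k}.
\]
The remaining weight in \eqref{twoint} is $(w/\mb)^{i/k}\le\mb^{(1/\nu-1)i/k}$. Since $\mb$ is increasing, the region $2^{-n-1}<\mb\le2^{-n}$ contributes $\lesssim2^{-ni/(k\nu)}\|U\|_k^{2l/k}$. Since $\mb$ is bounded, these contributions are summable. Thus $R_k\lesssim\|U\|_k$.

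For $\nu=1$, we have $g\le M$ and $\vartheta g=\frac12e^{-\delta}wE$. By \eqref{rescale}, $wE\lesssim a_0\|U\|_1$. Hence $R_1\lesssim a_0^2\|U\|_1\lesssim M\|U\|_1$.
\end{proof}

By Gr\"onwall's lemma, there is $\gamma=\gamma(P,R)>0$ such that
\begin{equation}
\|g\|_\infty\le\gamma,\qquad\|U(t)\|_\nu\le e^{\gamma t}\|U(0)\|_\nu.
\label{gamma}
\end{equation}
If $\nu=1$ and the mass is a constant $M\le1/2$, we can take $R^2=2$ and $\gamma=CM$.

\subsection{High derivatives}
\label{high}

To use standard Sobolev calculus, we lift everything to the sphere $S^{4\nu-1}$ of points $(X,Y)\in\mathbb R^{2\nu}\times\mathbb R^{2\nu}$, with $y=|X|^2$. Its volume form projects to a multiple of $d\tau$. The Jacobi expansions of $f(y)$ and of $(Xq,Yp)$ are expansions in spherical harmonics, of degrees $2j$ and $2j+1$. By \eqref{jacobi}, their $H^k$ norms are equivalent to $\sum_{i\le k}\|f^{[i]}\|$ and to $\|U\|_k$. Also $E=|(Xq,Yp)|^2$.

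Let $X_+=X_1+\ii X_2$ and $Y_+=Y_1+\ii Y_2$. The complex Killing field
\[
\Omega=\tfrac12\left[Y_+(\partial_{X_1}+\ii\partial_{X_2})-X_+(\partial_{Y_1}+\ii\partial_{Y_2})\right]
\]
annihilates $X_+$ and $Y_+$, and $\Omega^if=(X_+Y_+)^i\partial_y^if$. Up to angular factors, $f^{[i]}$ and $u_i$ are thus $\Omega^if$ and $\Omega^i(X_+q,Y_+p)$. The Moser estimates \cite[chapter 13]{Taylor} give
\begin{equation}
\|f^{[i]}u_l\|\lesssim\|f\|_\infty\|U\|_k+\|u_0\|_\infty\|f\|_{H^k},\qquad i+l\le k.
\label{moser}
\end{equation}

Let $B=2+\|u_0\|_\infty$. We say that $f$ is $k$-tame if $\|f\|_\infty\le B^C$ and $\|f\|_{H^k}\le B^C(1+\|U\|_k)$. By the Moser estimates, tameness is preserved by products, and by smooth functions with polynomially bounded derivatives. In particular $E$ is $k$-tame for all $k$. Put $Q=1/P'(\eta)$. From \eqref{consy}, \eqref{Gamma} and $\vartheta h=-\nu(1-y)h+\frac12(1-y)^\nu AE$, we see that
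\begin{equation}
A_y,\ (e^{-\delta})_y,\ g,\ \vartheta g\quad\text{are polynomials in}\quad y,\ E,\ \widehat\eta,\ Q,\ A,\ e^{-\delta}.
\label{poly}
\end{equation}
If $A$ and $e^{-\delta}$ are $k$-tame, so is $h$ by \eqref{hardyh}, and so are $\widehat\eta$ and $Q$. Then $A$ and $e^{-\delta}$ are $(k+1)$-tame by \eqref{poly}. By induction, all these functions are tame at every order.

Leibniz's rule gives
\begin{equation}
\sqrt w\,g^{[i]}=(\vartheta g)^{[i-1]}-(i-1)w_yg^{[i-1]}+(i-1)(i-2)\sqrt w\,g^{[i-2]}.
\label{gain}
\end{equation}
Inserting this and \eqref{moser} in \eqref{Rk}, we obtain
\begin{equation}
R_k\le B^C(1+\|U\|_{k-1}).
\label{tame}
\end{equation}

On $\{y\le3/4\}$, $Xq$ and $p$ depend only on the $2\nu$ variables $X$. The same holds for $q$ and $Yp$ on $\{y\ge1/4\}$, with the variables $Y$. Hence $\|u_0\|_\infty\lesssim\|U\|_\nu^{1-s}\|U\|_{\nu+1}^s$ for any $s\in(0,1)$. Choosing $s$ small,
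\[
R_{\nu+1}\le(2+\|U\|_\nu)^C(1+a_{\nu+1})^{1/2}\le\gamma(1+a_{\nu+1})+\gamma^{-1}(2+\|U\|_\nu)^{2C}.
\]
For $k\ge\nu+2$, \eqref{tame} involves lower norms only. By \eqref{enineq}, \eqref{gamma} and induction on $k$,
\begin{equation}
\|U(t)\|_k\le C_ke^{N_k\gamma t},
\label{sobolev}
\end{equation}
where $N_k=N_k(P,R)$, and $C_k$ depends also on $\gamma$ and on bounds for the initial norms.

\subsection{Proof of theorem \ref{thm1}}

For the truncated systems, $\dot a_0\le C(1+a_0^2)a_0$. So $a_0$ is bounded, uniformly in $N$, on a time interval that depends only on $a_0(0)$. On this interval, \eqref{sobolev} bounds every norm. By compactness, a subsequence converges to a smooth solution. It is unique, and depends continuously on the data, because lemma \ref{lemdiff} gives $\frac d{dt}\|\widetilde U-U\|\lesssim\|\widetilde U-U\|$.

Next, \eqref{wavey} and \eqref{consy} imply $\dot m_y=\delta_y\dot m+2e^\delta\partial_y(w^\nu c^2qp)$. Thus $K=\dot m-2w^\nu Acqp$ solves $K_y=\delta_yK$ with $K(0)=0$, and vanishes. This is the momentum constraint. The angular field equation then follows from the Bianchi identity. At $y=1$ we get $\dot M=0$.

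Consequently $\dot a_0\le C(1+M)a_0$, and $a_0$ stays finite. The construction can therefore be iterated up to any positive time. Negative times follow from the symmetry $(t,p)\to(-t,-p)$. \qed

\medskip
If $M<M_0$, then $a_0^2\le2M/\min A$ is bounded for all times. So \eqref{sobolev} proves the Sobolev bounds of theorem \ref{thm2}.

\section{The analyticity strip}
\label{strip}

We now complete the proof of theorem \ref{thm2}. That a Lipschitz bound on the velocity limits the loss of analyticity is a classical idea for the Euler equations \cite{Bardos76}. We implement it with majorants in the style of \cite{Friedman58}. In this section, constants do not depend on the number of derivatives.

\subsection{Majorants}

Let $n=2\nu$, so that $H^n(S^{4\nu-1})\subset L^\infty$. We apply this embedding to $\Omega^if$. The field $\Omega$ commutes with the Laplacian, and the maximum of $|X_+Y_+|$ at fixed $y$ is $\sqrt w$. Separating the modes $j\ge2(i+n)$ from the others in \eqref{jacobi}, we get
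\begin{equation}
\|f^{[i]}\|_\infty\lesssim\|f^{[i+n]}\|+(1+i)^n\|f^{[i]}\|,
\label{sup}
\end{equation}
and likewise for $u_i$. For $L\ge1$, let
\[
W_i=\frac{L^{(i-2n)_+}\,i!}{(1+i)^{n+2}},\qquad \overline W_i=\frac{L^{(i-n)_+}\,i!}{(1+i)^2}.
\]
A sequence of functions $(f_i)$ has \emph{size $\beta$ up to order} $K\ge2n$ if $\|f_i\|\le\beta W_i$ for $i\le K$ and $\|f_i\|_\infty\le\beta\overline W_i$ for $i\le K-n$. The size of a function $f$ is that of $(f^{[i]})$. For all the sequences below, \eqref{sup} shows that the first condition implies the second, up to a constant.

Let $(f_i)$ and $(\widetilde f_i)$ have size $\beta$ up to order $K$. Estimating the factor of lower order in $L^\infty$, we find for $j=i+l\le K$
\begin{equation}
\binom ji\|f_i\widetilde f_l\|\lesssim\frac{\beta^2W_j}{(1+\min(i,l))^2}.
\label{product}
\end{equation}
If $i,l\ge1$ and $2n<j\le K+1$, \emph{the same bound holds with an extra factor $1/L$}. Indeed, for $1\le i\le l$, we then have $(i-n)_++(l-2n)_+\le j-2n-1$ and $i\le K-n$.

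Consider a fixed polynomial $\mathcal P$ in functions $f$ of size $\beta\ge2$ up to order $j-1\ge2n$. By \eqref{product} and its improved form, $\mathcal P$ has size $\beta^C$ up to that order, and
\begin{equation}
\Big\|\mathcal P^{[j]}-\sum_f\frac{\partial\mathcal P}{\partial f}f^{[j]}\Big\|\le\beta^CW_j/L.
\label{derivation}
\end{equation}

\begin{lemma}
\label{lemanalytic}
Let $B\ge2+\|u_0\|_\infty+\|U\|_{2n}$ and $k>2n$. Suppose that $a_i\le W_i$ for $2n<i<k$. There is $C_0=C_0(P,R)$ such that, if $L\ge B^{C_0}$, then $R_k\le kB^{C_0}W_k/L$.
\end{lemma}

\begin{proof}
\emph{The energy density.} Let $H_l=\|\sqrt{1-y}\,q^{[l]}\|$. Integrating $\partial_y[w^{\nu+l}(\partial_y^lq)^2]$ over $[0,1]$ gives $H_l^2\le a_l^2+2H_la_{l+1}/(\nu+l)$. Hence $l\|q^{[l-1]}\|\le2la_{l-1}+2a_l$, and similarly for $p$. The sequences $u_l$, $lq^{[l-1]}$ and $lp^{[l-1]}$ thus have size $CB$ up to order $k-1$. Since
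\[
|E^{[j]}|\le\sum_{i+l=j}\binom ji|u_i|\left(|u_l|+l|q^{[l-1]}|+l|p^{[l-1]}|\right),
\]
$E$ has size $B^C$ up to that order.

\emph{The metric.} We show that $A,e^{-\delta},\widehat\eta,Q$ have size $\beta=B^{C_1}$ up to order $k-1$, if $C_1$ is large and $L$ exceeds a suitable power of $\beta$. Up to order $2n$, this follows from tameness. Assume it up to order $j-1$, with $2n<j<k$. By \eqref{poly},
\[
\|A^{[j]}\|\le\|(A_y)^{[j-1]}\|\le\beta^CW_{j-1}\le W_j,
\]
and the same holds for $e^{-\delta}$. The error in \eqref{derivation} is also at most $W_j$. Then \eqref{hardyh} gives $\|h^{[j]}\|\le B^CW_j$. We next apply \eqref{derivation} to the polynomial relations
\[
(1-y)^{-\nu}P((1-y)^\nu\widehat\eta)=h,\qquad QP'((1-y)^\nu\widehat\eta)=1.
\]
The coefficient of $\widehat\eta^{[j]}$ in the first, and of $Q^{[j]}$ in the second, is $P'\ge1$. So both have norm at most $B^CW_j$. These last exponents come only from $E$ and from sup norms of undifferentiated functions. They do not depend on $C_1$, and the induction closes. By \eqref{poly}, $g$ and $\vartheta g$ have size $B^C$ up to order $k-1$.

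\emph{The remainder.} Note that $kW_{k-1}+k^2W_{k-2}\lesssim W_k/L$. In the first sum of \eqref{Rk}, we have $\binom{k+1}{i+1}\le(k+1)\binom ki$. The terms with $i<k$ thus add up to at most $kB^CW_k/L$, by the improved form of \eqref{product}. The term $i=k$ is at most $B^CW_k/L$, by \eqref{gain}. The second sum is at most $k^2B^CW_{k-1}$, by \eqref{product}.
\end{proof}

\subsection{Proof of theorem \ref{thm2}}

By \eqref{sobolev}, we can take $B=B_0e^{C\gamma t}$. We choose $L=L_0e^{\kappa t}$ with $\kappa=C_2\gamma$. Here $C_2=C_2(P,R)\ge3(2n+1)$ and $L_0$ are so large that $B^{C_0}/L\le\min(1,\gamma)$ for all $t\ge0$. If $\rho(0)>0$, then \eqref{jacobi} gives $a_k(0)\le\Lambda^{k+1}k!$ for some $\Lambda$. Increasing $L_0$, we get $a_k(0)\le W_k(0)$ for all $k>2n$.

We show by induction on $k>2n$ that $a_k\le W_k$ for all $t\ge0$. By \eqref{enineq} and lemma \ref{lemanalytic},
\[
\dot a_k\le(k+\tfrac12)\gamma a_k+k\gamma W_k,\qquad\text{whereas}\qquad\dot W_k=(k-2n)\kappa W_k\ge3k\gamma W_k.
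\]
The claim follows by comparison.

Now \eqref{jacobi} gives $\binom jk|U_j|\le a_k/k!\le BL^k$ for all $k$. Multiplying by $(2L)^{-k}$ and summing over $k$, we obtain $|U_j|\le2B(1+\frac1{2L})^{-j}$. Hence $\rho(t)\ge1/(3L(t))$. For $\nu=1$ and $M\le1/2$, we have $\gamma=CM$, which gives the stated rate. \qed

\section{The turbulent cascade}
\label{cascade}

A ray that trails a thin pulse is outside the pulse on the way in, and inside it on the way out. It is therefore blueshifted at every bounce. This energy exchange between crossing shells is well known \cite{Dray85,Dimitrakopoulos15}, and drives the proofs of \cite{Moschidis20,Moschidis23}. We must show that a true wave stays thin long enough, and that the blueshift shows up in the analyticity radius.

\subsection{Transport of energy}

Extend $\Pi$ and $\mu$ evenly, and $\Phi$ oddly, to the circle. Let $\varrho=\mu(\Pi-\Phi)^2$, so that
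\[
\oint\varrho\,d\theta=\|U\|^2,\qquad m(t,x)=\frac12\int_{-x}^xA\varrho\,d\theta.
\]
Let $\Sigma=\mathrm{diag}(-1,1)$, which anticommutes with $D$. If $U$ solves the linear equation $\dot U=D(cU)$, then $Y=D^{-1}U$ solves $\dot Y=cDY$. For solutions of these two equations, a direct computation gives respectively
\[
\dot\varrho+(c\varrho)'\pm c'\varrho=\frac{2(2\nu-1)}{\sin2\theta}\,\mu c\,(\Pi^2-\Phi^2).
\]
For a smooth function $\chi$ on the circle, let $\widehat\chi=(\chi(x)-\chi(-x))/\sin2x$. If $Z$ is either kind of solution, then
\begin{equation}
\frac d{dt}\oint\chi\varrho\,d\theta=\oint(\dot\chi+c\chi'\mp c'\chi)\varrho\,d\theta+(2\nu-1)\langle\Sigma\widehat\chi cZ,Z\rangle.
\label{transport}
\end{equation}
In this section $\gamma$ denotes only a bound for $g$, and $\gamma=M$ if $\nu=1$. It also bounds $|c'|$ and the oscillation of $c$. Taking $\chi=1$, we get $\|Z(t)\|\le e^{\gamma t/2}\|Z(0)\|$.

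\subsection{Blueshift behind a pulse}

We prove theorem \ref{thm3}(ii). Let $\xi(t)$ be the ray with $\xi(0)=0$, and let $S=\oint\sin^2(\theta-\xi)\varrho\,d\theta$. For this weight, $\widehat\chi=-\sin2\xi$. Since $|s\sin2s|\le2\sin^2s$ for $|s|\le\pi/2$, \eqref{transport} yields
\begin{equation}
\dot S\le3\gamma S-(2\nu-1)\sin2\xi\,\langle\Sigma cU,U\rangle.
\label{spread}
\end{equation}

The last term is not small, but it oscillates. Let $\mathcal R=(2D+2\ii)^{-1}$. As $\omega_j\ge2$, we have $\|\mathcal RU\|\le\|D^{-1}U\|$. We extend $\langle\cdot,\cdot\rangle$ bilinearly, so that $\Sigma\mathcal R$ is symmetric. Using $2\mathcal RD=1-2\ii\mathcal R$,
\[
\frac d{dt}\left[e^{2\ii\xi}\langle\Sigma\mathcal RU,U\rangle\right]=e^{2\ii\xi}\left[\langle\Sigma cU,U\rangle+2\ii\langle\Sigma\mathcal RU,(c(t,\xi)-c)U\rangle\right].
\]
For $\sigma$-concentrated data, $\|U\|\,\|D^{-1}U\|\lesssim\sigma Me^{\gamma t/2}$. Taking imaginary parts, the time integral of the last term of \eqref{spread} is $O(\sigma Me^{\gamma t})$. As $S(0)\lesssim\sigma^2M$, Gr\"onwall's lemma gives
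\[
S(t)\lesssim\sigma Me^{4\gamma t}.
\]

Consider now the ray with $\theta(0)=-\sigma^{1/4}$, and let $\zeta=\xi-\theta$. For $\gamma t\le\frac1{20}\ln(1/\sigma)$, we have $\sigma^{3/10}\le\zeta\le\sigma^{1/5}$. The integral of $\varrho$ outside the arc $(\theta,\theta+2\zeta)$ is then $\lesssim S/\zeta^2\lesssim\sigma^{1/5}M$.

Suppose that $\theta$ is farther than $2\zeta$ from $0$ and $\pm\pi/2$. If the ray is outgoing, the arc is disjoint from $[-|\theta|,|\theta|]$, and $m(t,|\theta|)=O(\sigma^{1/5}M)$. If it is ingoing, the arc lies in that interval, and $m(t,|\theta|)=M+O(\sigma^{1/5}M)$. Near the excluded points, the function $G$ of \eqref{G} is small for every $m\le M$. In all cases, along the ray,
\[
-\frac{c'}c=G(|\theta|,M)\,\mathbf 1_{\rm ingoing}+o(1)\qquad\text{as }\sigma\to0,
\]
uniformly in time and locally uniformly in $M$. For $\nu=1$ and $M\le1/2$, we have $G=m\sin2x/(1-m\cos^2x)$, and the error is $O(\sigma^{1/5}M)$ with an absolute constant.

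The logarithm of the blueshift is $-\int(c'/c)d\theta$. Since $G=\partial_x\ln A$ at fixed $m$, the main term contributes $\int_0^{\pi/2}G(x,M)dx=b$ per turn. There are at least $c_\star t/\pi-1$ complete turns. As $c\le1$, the errors add up to $o(1)T$, or to $O(\sigma^{1/5}\ln(1/\sigma))$ in the 3-dimensional statement. This is less than $\ln2$ for small $\sigma$. \qed

\subsection{From blueshift to analyticity radius}

We prove theorem \ref{thm3}(i). We probe the flow with a tiny high-frequency packet, as Koch did for the Euler equations \cite{Koch02}, and conclude with Baire's theorem, as in \cite{Hani14}.

\begin{lemma}
\label{lempacket}
Fix a smooth solution, a time $t\geq0$, and numbers $0<F_2<F(t)$ and $\epsilon>0$. There are solutions $V$ of $\dot V=D(cV)$, indexed by $\omega\to\infty$, with the following properties. The data $V(0)$ are bounded, tend weakly to zero, and contain only frequencies $\omega_j\le(1+\epsilon)\omega$. The part of $V(t)$ with $\omega_j>F_2\omega$ has norm bounded away from zero.
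\end{lemma}

\begin{proof}
Choose $F_3\in(F_2,F(t))$. Choose an arc, avoiding $0$ and $\pi/2$, of initial positions of rays with blueshift at least $F_3$. Set
\[
Y(0)=\omega^{-1}\mu^{-1/2}\psi(x)\cos(\omega x)(\mp1,1),\qquad V=DY.
\]
The sign and the bump function $\psi$ are chosen so that the density $\varrho$ of $Y(0)$ is supported in that arc and $\omega\|Y(0)\|\to1$. Up to $o(1)$, $V(0)$ has unit norm and its density is supported in the same arc. Both $Z=V$ and $Z=\omega Y$ tend weakly to zero at each time.

Let $\chi$ solve $\dot\chi+c\chi'\mp c'\chi=0$ with $\chi=1$ at time $t$. Its initial value is the blueshift for $Z=V$, and the inverse of the blueshift for $Z=\omega Y$. The commutator of $D$ with a smooth function is bounded. Therefore
\[
\frac d{dt}\langle\Sigma\widehat\chi D^{-1}Z,Z\rangle=2\langle\Sigma\widehat\chi cZ,Z\rangle+\langle\mathcal KZ,Z\rangle,
\]
with $\mathcal K$ compact and bounded uniformly on $[0,t]$. By dominated convergence, the time integral of the last term of \eqref{transport} tends to zero. We deduce that
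\[
\|V(t)\|^2\ge F_3-o(1),\qquad\omega^2\|D^{-1}V(t)\|^2\le F_3^{-1}+o(1).
\]
The part of $V(t)$ with $\omega_j>F_2\omega$ thus has squared norm at least $F_3-F_2^2/F_3-o(1)$.

Finally, $\|(D^2+\omega^2)V(0)\|=O(\omega)$. Removing the frequencies above $(1+\epsilon)\omega$ from $V(0)$ therefore changes $V$ only by $O(1/\omega)$.
\end{proof}

Take rationals $t\ge0$ and $\rho_1,F_1>0$ with $\rho_1F_1>\rho_0$, and an integer $N$. Let $\mathcal C\subset\mathcal A$ be the set of data such that
\[
F(t)\ge F_1\qquad\text{and}\qquad|U_j(t)|\le Ne^{-\rho_1j}\ \text{ for all }j.
\]
Every datum with $\rho(t)F(t)>\rho_0$ at some rational time lies in one of these countably many sets. They are closed: by \eqref{sobolev}, lemma \ref{lemdiff} and interpolation, $U$ depends continuously on the data in every $\|\cdot\|_k$, and hence so does $c$ in $C^1$. It remains to show that they have empty interior.

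Let $U(0)\in\mathcal C$. Choose $F_2<F_1$ and $\epsilon>0$ with $\rho_1F_2>(1+\epsilon)\rho_0$, and take $V$ from lemma \ref{lempacket}. Let $\widetilde U$ be the non-linear solution with data
\[
U(0)+sV(0),\qquad s=\omega^{-1}e^{-(1+\epsilon)\rho_0\omega/2}.
\]
These data converge to $U(0)$ in $\mathcal A$. The quotient $\Delta=(\widetilde U-U)/s$ is bounded in norm and solves
\[
\dot\Delta=D(c\Delta)+s^{-1}D((\widetilde c-c)\widetilde U).
\]
In lemma \ref{lemdiff}, write $\widetilde E-E=2u_0\cdot(\widetilde u_0-u_0)+|\widetilde u_0-u_0|^2$. As $\|\widetilde u_0-u_0\|_\infty\to0$, the source has norm at most $C|\Delta|_\star+o(1)$, where
\[
|V|_\star^2=\int_0^1y^{-\nu}\sup_{z\le y}\Big|\int_0^zu_0\cdot v_0\,d\tau\Big|^2dy,
\]
and $v_0$ is built from $V$ as $u_0$ is from $U$. This seminorm is at most $C\|V\|$. By equicontinuity and dominated convergence, it tends to zero along weakly null sequences. Since $|\Delta|_\star\le|V|_\star+C\|\Delta-V\|$, Gr\"onwall's lemma gives $\|\Delta(t)-V(t)\|\to0$.

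The part of $\widetilde U(t)-U(t)$ with $\omega_j>F_2\omega$ therefore has norm $\gtrsim s$. If $\widetilde U(0)$ were in $\mathcal C$, this norm would be $O(e^{-\rho_1F_2\omega/2})=o(s)$. So $\widetilde U(0)\notin\mathcal C$ for large $\omega$. \qed

\section{Conclusion}

Below a mass gap, the AdS instability of a massless scalar field produces no singularity, and the fastest possible loss of analyticity is exponential. Table \ref{recap} compares these results with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{4.1cm}p{5.5cm}p{5cm}}
\hline
question & earlier work & this paper\\
\hline
regularity below the gap, three dimensions & proved in \cite{Cicortas26} & new proof, with exponential Sobolev bounds\\
regularity below the gap, EGB and Lovelock & naked singularities suggested numerically in EGB \cite{Deppe16} & no singularity, in any odd dimension\\
completeness of the boundary, any mass & generic data in three dimensions \cite{Cicortas26} & all smooth data, in any odd dimension\\
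lower bound on $\rho$ & numerical, in three dimensions \cite{Bizon13} & exponential, for all times\\
upper bound on $\rho$ & numerical, in three dimensions \cite{Bizon13} & exponential on long intervals, for generic concentrated data\\
\hline
\end{tabular}
\caption{Summary of the results for the spherically symmetric massless scalar field.}
\label{recap}
\end{table}

For a narrow Gaussian of mass $M=0.044$, the authors of \cite{Bizon13} fitted a decay time of $63.4$. The small-mass value of $1/\kappa_\star$ is $\pi/M\simeq71$. This comparison is only indicative, since theorem \ref{thm3} concerns generic data and bounds the rate from one side.

Two questions are left open. The first is whether a single solution below the gap can sustain the exponential decay of $\rho$ for infinite time. This is the remaining part of the conjecture of \cite{Bizon13,Bizon14}. The second is the optimal value of $\kappa$. In three dimensions, we have only placed it between two constant multiples of $M$, and the lower one is established on finite intervals.

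\end{document}
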